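# Sharp Posterior Rates along the Period-Doubling Route to Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the Bayesian posterior for the parameter of a one-dimensional map narrows at a period-doubling point and at the onset of chaos, given $t$ noisy observations of one orbit. At a period-doubling point there is a phase transition in the noise level $\sigma_r$ assumed by the likelihood. The posterior has width $t^{-1}$ below an explicit threshold and $t^{-1/2}$ above it. At the threshold the exponent is random and has an arcsine law. For the logistic map at $r=3$ the threshold is $1/6$. At the Feigenbaum point, for the orbit of the critical point, the width is exactly of order $(\sigma_r^2/t)^\kappa$, where $\kappa\in(0.64,0.73)$ is determined by the renormalization fixed point. No estimator improves on this exponent. We also compute the threshold for a model of insect population growth.

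*Keywords:* Posterior contraction; Period doubling; Renormalization; Population models

**Anyone who fits a model to a noisy record must tell the likelihood how noisy the record is. Usually this choice only rescales the error bars. We prove that at a period-doubling bifurcation it decides the power of the record length with which they shrink. Where the doublings accumulate and chaos begins, a different power appears, fixed by Feigenbaum's universal function.**

## I. Introduction

Discrete population models commonly reach chaos through a cascade of period doublings, and it is natural to ask how the cascade affects parameter estimation. Ghosh, Bhattacharyya, Sinha and Apte [1] studied this question by sampling the posterior for the logistic map and for an insect (N-W) model. They distinguished the *injected* noise present in the data from the *recovery* noise assumed in the likelihood. Their simulations suggested that neither the recovery noise nor the length of the record matters much.

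For chaotic orbits, precision better than $t^{-1/2}$ has been predicted by shadowing arguments and found numerically [2, 3], and moment estimators have been studied for the logistic map [4]. Fisher information near a bifurcation has recently been mapped numerically [5]. Rigorous work has mostly concerned consistency. It covers likelihood and Bayesian methods for systems with strong mixing or Gibbs properties [6, 7], and least squares for families of zero entropy [8]. These theorems do not apply at the Feigenbaum point, where the attractor is not mixing and every parameter neighbourhood contains maps of positive entropy. We know of no earlier sharp posterior rate there or at a period-doubling point.

We obtain both rates, without logarithmic losses, for the posterior of [1]. For the logistic map the prior is uniform on all of $[1,4]$, chaotic parameters included. Several tools are borrowed: the testing approach to posterior contraction [9], the classical slow relaxation at a period doubling (see [10]), and the description of the Feigenbaum attractor by two contractions [11, 12]. There are two new ingredients. One is a representation of the log-likelihood at a doubling as a Brownian motion in the logarithm of the parameter error. The other is a family of linear tests that separates the Feigenbaum orbit from its periodic and chaotic neighbours at the optimal scale.

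Section II sets up the problem and treats a general period doubling. Section III treats the logistic map, including the onset of chaos, and section IV the N-W model. Section V discusses the results and their limits.

## II. Parameter estimation: formalism and period-doubling points

### A. The posterior and its width

Let $f_\theta$ be a smooth family of maps of a compact interval, and let $\theta$ have a uniform prior on a compact interval. The initial state is known, and may depend smoothly on $\theta$. Write $x_n(\theta)$ for the orbit. For a smooth function $h$ and an interior parameter $\theta_*$ we observe
$$y_n=h(x_n(\theta_*))+\sigma\eta_n,\qquad n=1,\dots,t,$$
where the $\eta_n$ are independent standard normal variables and $\sigma>0$ is the injected noise. Put $D(\theta)=\big(h(x_n(\theta))-h(x_n(\theta_*))\big)_{n\le t}$. The posterior $\Pi_t$ with recovery noise $\sigma_r$ has density proportional to $e^\ell$, where
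$$\ell(\theta)=\sigma_r^{-2}\Big(\sigma\langle\eta,D(\theta)\rangle-\tfrac12|D(\theta)|^2\Big).\tag{1}$$

We say that the posterior has **width** $w_t$ if, for every $M_t\to\infty$,
$$\Pi_t(|\theta-\theta_*|>M_tw_t)\to0\qquad\text{and}\qquad\sup_{|J|\le w_t/M_t}\Pi_t(J)\to0$$
in probability, the supremum being over intervals. A width is thus both an upper and a lower bound.

We call $\theta_*$ **identifiable** if, outside each neighbourhood of $\theta_*$, we have $|D(\theta)|^2\ge c_0t$ uniformly, for some $c_0>0$ and all large $t$. Below, $c$ and $C$ are positive constants, $\asymp$ means comparable up to constants, and $O_P$ means bounded in probability.

**Lemma 1.** *Let $\sigma$ and $\sigma_r$ be bounded.*

*(a) If $\sigma\le\sigma_r$, every test $\phi\in\{0,1\}$ satisfies $\mathbb E[(1-\phi)e^{\ell(\theta)}]\le\mathbb P_\theta(\phi=0)^{\sigma^2/\sigma_r^2}$.*

*(b) If $|D|^2\ge c_0t$ on a set $A$ and $\sigma\le\max(\sigma_r,\sqrt{c_0}/5)$, then $\int_Ae^\ell d\theta=O_P(e^{-ct})$.*

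*Proof.* The function $e^\ell$ is the true likelihood ratio raised to the power $\sigma^2/\sigma_r^2$, so (a) is Jensen's inequality.

For (b) with $\sigma\le\sigma_r$, let $\phi=1$ when $\sum_n(y_n-h(x_n(\theta_*)))^2>t\sigma^2+c_0t/2$. Under $\theta_*$ this has probability at most $e^{-ct}$. Under $\theta\in A$, the event $\phi=0$ requires $\sigma^2|\eta|^2\le t\sigma^2-c_0t/4$ or $2\sigma\langle\eta,D\rangle\le-|D|^2/4$. It therefore has probability at most $2e^{-ct/\sigma^2}$. Now integrate (a) over $A$.

If $\sigma\le\sqrt{c_0}/5$, then on the event $|\eta|\le\frac54\sqrt t$ we have $\ell\le-|D|^2/(4\sigma_r^2)$ throughout $A$. ∎

### B. A phase transition in the recovery noise

Write $\mathcal Sf=f'''/f'-\frac32(f''/f')^2$ for the Schwarzian derivative. We assume that $\theta_*$ is a nondegenerate period doubling that is visible in the data:

- **(H1)** The map $f=f_{\theta_*}$ has a cycle $P_0,\dots,P_{p-1}$ with multiplier $-1$. The multiplier has nonzero $\theta$-derivative, and $\mathcal Sf^p(P_0)<0$.
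- **(H2)** The orbit $x_n(\theta_*)$ converges to this cycle without landing on it.
- **(H3)** The sum $H^2=\sum_{j<p}[(h\circ f^j)'(P_0)]^2$ is positive, and $\partial_\theta h(P_j(\theta))\ne0$ at $\theta_*$ for some $j$.

Define
$$\sigma_c^2=\frac{3H^2}{2\,|\mathcal Sf^p(P_0)|}.\tag{2}$$
Since the multiplier has square one, the chain rule shows that $\sigma_c$ depends neither on the coordinate nor on the choice of $P_0$ in the cycle.

**Theorem 1.** *Let $\theta_*$ be identifiable and satisfy (H1)–(H3). There is $\sigma_0>0$ such that the following holds for all fixed noise levels with $\sigma\le\max(\sigma_r,\sigma_0)$.*

*(a) If $\sigma_r<\sigma_c$, the posterior has width $t^{-1}$.*

*(b) If $\sigma_r>\sigma_c$, the posterior has width $t^{-1/2}$.*

*(c) If $\sigma_r=\sigma_c$, there are random variables $U_t$, each with density $1/(\pi\sqrt{x(1-x)})$ on $(0,1)$, such that for every $\gamma>0$*
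$$\Pi_t\Big(t^{-1+U_t/2-\gamma}<|\theta-\theta_*|<t^{-1+U_t/2+\gamma}\Big)\to1\quad\text{in probability}.$$

*In (b) and (c), the mass concentrates on the side of $\theta_*$ where the $p$-cycle is attracting.*

The condition on $\sigma$ includes the correctly specified case $\sigma_r=\sigma$ at every noise level.

For the proof, put $T(q)=f_\theta^{2p}(P_0(\theta)+q)-P_0(\theta)$ and define $\varepsilon$ by $T'(0)=1+\varepsilon$. By (H1), $\varepsilon$ is a smooth local coordinate for $\theta$. Set
$$u=\max(0,\log(t|\varepsilon|)),$$
and let $e_n$ be the deviation of $h(x_n(\theta_*))$ from its periodic limit.

**Lemma 2.** *For $|\varepsilon|\le\varepsilon_0$ and $t\ge2p$ we can write $D=S-E+R$, where $S$ is $2p$-periodic, $E_n=e_n\mathbf 1\{n>1/|\varepsilon|\}$ and $|R|\le C$. Moreover $|S|^2\asymp t\varepsilon^2$ for $\varepsilon<0$, $|S|^2\asymp t\varepsilon$ for $\varepsilon>0$, and*
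$$|E|^2=2\sigma_c^2u+O(1),\qquad|D|^2=|E|^2+|S|^2+O(1+|S|).\tag{3}$$

*Proof.* With $A=|\mathcal Sf^p(P_0)|/3$, Taylor expansion on a small interval $(0,\bar q]$ gives
$$T(q)=q\big[1+\varepsilon-Aq^2+O(|\varepsilon|q+q^3)\big],\qquad T'(q)=1+\varepsilon-3Aq^2+O(|\varepsilon|q+q^3).$$
For small $\varepsilon_0$, the map $T$ is increasing and preserves this interval. Since $f^p$ reverses orientation at $P_0$, (H2) gives an $n_0$ for which $q_0=x_{n_0}(\theta)-P_0(\theta)$ stays in a compact subset of $(0,\bar q)$. Put $q_m=T^m(q_0)$.

*The orbit at $\varepsilon=0$.* Here $q_{m+1}^{-2}=q_m^{-2}+2A+O(q_m)$, so $q_m^2=(2Am)^{-1}+O(m^{-3/2})$. The sum of $e_n^2$ over the $m$-th block of length $2p$ is $2H^2q_m^2+O(q_m^3)$. Hence
$$|e_n|\le Cn^{-1/2},\qquad\sum_{n\le N}e_n^2=2\sigma_c^2\log N+O(1).$$
This proves the first part of (3).

*Times $m\le1/|\varepsilon|$.* The expansion gives $q_{m+1}^{-2}\ge(1-4|\varepsilon|)q_m^{-2}+A$, so $q_m\le C(m+1)^{-1/2}$. Since $0<T'\le1+2|\varepsilon|$ and $|\partial_\varepsilon T(q)|\le Cq$, differentiating the recursion gives $|\partial_\varepsilon q_m|\le C\sqrt{m+1}$. Therefore $|D_n|\le C|\varepsilon|\sqrt n\le C|\varepsilon|^{1/2}$ for $n\le1/|\varepsilon|$.

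*Later times.* If $\varepsilon<0$, then $T(q)\le(1-|\varepsilon|/2)q$, and we put $q^*=0$. If $\varepsilon>0$, then $T$ has a positive fixed point $q^*$. Any such point satisfies $A(q^*)^2=\varepsilon(1+O(\bar q))$, and $T'\le1-\varepsilon$ on $[q^*,\bar q]$. In both cases
$$0\le q_m-q^*\le C|\varepsilon|^{1/2}e^{-|\varepsilon|m/2}\qquad(m\ge1/|\varepsilon|).$$

*The decomposition.* Let $S$ be the periodic limit of $h(x_n(\theta))$ minus that of $h(x_n(\theta_*))$. For $\varepsilon<0$ its size follows from the second part of (H3). For $\varepsilon>0$ it follows from $H>0$ and $q^*\asymp\sqrt\varepsilon$. The estimates above show that $R=D-S+E$ satisfies $|R_n|\le C|\varepsilon|^{1/2}e^{-c|\varepsilon|n}$ for all $n$. Hence $|R|\le C$ and $|\langle E,R\rangle|\le C$. Periodicity gives $|S_n|\le C|S|/\sqrt t$, so $|\langle E,S\rangle|\le C|S|$. Expanding $|D|^2$ completes the proof. ∎

*Proof of Theorem 1.* As $N$ decreases, the sums $\sum_{N<n\le t}e_n\eta_n$ have independent Gaussian increments. On an enlarged probability space we can therefore write $\langle\eta,E\rangle=B(|E|^2)$ for all $\varepsilon$, with a standard Brownian motion $B$ that depends on $t$. Put
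$$W(u)=-\frac{B(2\sigma_c^2u)}{\sqrt2\,\sigma_c},\qquad\nu=\frac{\sqrt2\,\sigma\sigma_c}{\sigma_r^2},\qquad\rho=\frac{\sigma_c^2}{\sigma_r^2}.$$
Then $W$ is also a standard Brownian motion. Since $S$ lies in a fixed space of dimension $2p$, we have $|\langle\eta,S\rangle|\le O_P(1)|S|$ uniformly in $\varepsilon$. Equations (1) and (3) now give, uniformly for $|\varepsilon|\le\varepsilon_0$,
$$-C|S|^2-O_P(1)\le\ell-\big[\nu W(u)-\rho u+\xi(\varepsilon)\big]\le-c|S|^2+O_P(1),\tag{4}$$
where $\xi=\sigma\sigma_r^{-2}\big[\langle\eta,R\rangle+B(2\sigma_c^2u)-B(|E|^2)\big]$.

The variable $\xi(\varepsilon)$ is a sum of two centred Gaussian variables of bounded variance. So for any deterministic measure $\mu$ of total mass $\|\mu\|$, Markov's inequality gives $\int e^{2|\xi|}d\mu=O_P(\|\mu\|)$. By Cauchy–Schwarz, simultaneously for all sets $J$,
$$\frac{\mu(J)^2}{O_P(\|\mu\|)}\le\int_Je^\xi d\mu\le O_P(1)\sqrt{\mu(J)\|\mu\|}.\tag{5}$$
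We also use the fact that $\sup_{u\ge0}(|W(u)|-cu)<\infty$ almost surely for every $c>0$.

Call $t\int_Je^\ell d\varepsilon$ the *weight* of $J$. There are four regions.

- The region $|\varepsilon|\le1/t$ has weight bounded above and below in probability, by (4) and (5).
- Parameters outside the neighbourhood $|\varepsilon|\le\varepsilon_0$ are then negligible by Lemma 1(b). This step fixes $\sigma_0$.
- For $\varepsilon>1/t$ we have $|S|^2\asymp e^u$ and $t\,d\varepsilon=e^udu$. The set $\varepsilon>M/t$ therefore has weight $O_P(1)\int_{\log M}^\infty e^{2u-ce^u}du$.
- For $\varepsilon<-1/t$, put $u_t=\frac12\log t$. Up to factors bounded in probability, the weight per unit $u$ lies between two expressions of the form
$$\exp\Big(\nu W(u)+(1-\rho)u+\xi-c'e^{2(u-u_t)}\Big),\qquad c'>0.\tag{6}$$

(a) Suppose $\rho>1$. Then $\nu W(u)\le(\rho-1)u/2+O_P(1)$, so the set $\varepsilon<-M/t$ has weight $O_P(M^{-(\rho-1)/2})$. This proves the upper bound. For fixed $M$, (4) and (5) show that subintervals $J$ of $|\varepsilon|\le M/t$ have weight $O_P(\sqrt{t|J|})$. This proves the lower bound.

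(b) Suppose $\rho<1$. Put $s=u-u_t$ and $N_t=\exp(\nu W(u_t)+(1-\rho)u_t)$. We have $\nu|W(u)-W(u_t)|\le(1-\rho)|s|/2+O_P(1)$. Hence (6) is at most
$$O_P(1)\,N_t\,e^\xi\exp\Big((1-\rho)(s+|s|/2)-c'e^{2s}\Big),$$
and the last factor is integrable over $s\in\mathbb R$. By (5), the range $0\le s\le1$ has weight at least $N_t/O_P(1)$. Since $N_t\to\infty$ in probability, the other regions are negligible and $s$ is tight under the posterior. For bounded $s$, (5) bounds the posterior mass of an $\varepsilon$-interval $J$ by $O_P((\sqrt t\,|J|)^{1/2})$.

(c) Suppose $\rho=1$. The process $\widetilde W(x)=W(xu_t)/\sqrt{u_t}$ is a Brownian motion on $[0,1]$. It attains its maximum $W^*$ at a unique point $U_t$, which has Lévy's arcsine law. Let $W^*-\Gamma$ be its maximum over $\{0,1\}\cup\{|x-U_t|\ge\gamma\}$. Both $\Gamma$ and the measure of $\{\widetilde W\ge W^*-\Gamma/2\}$ are almost surely positive, with laws independent of $t$.

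By (5) and (6), the set $\{\widetilde W\ge W^*-\Gamma/2\}$ has weight at least $u_te^{\nu\sqrt{u_t}(W^*-\Gamma/2)}/O_P(1)$. The range $u>u_t$ has weight $O_P(e^{\nu W(u_t)})$. This range, the set $|x-U_t|\ge\gamma$ and the other regions together have weight at most $O_P(u_t)e^{\nu\sqrt{u_t}(W^*-\Gamma)}$, which is negligible in comparison. Finally, $|\varepsilon|=t^{-1+x/2}$. ∎

## III. Logistic map

Now let $f_r(x)=rx(1-x)$ and $h(x)=x$, with the uniform prior on $[1,4]$. Since $|f_r'|\le4$,
$$|D_{n+1}|+4|D_n|\ge|r-r_*|\,x_n(r_*)(1-x_n(r_*)).$$
So $r_*$ is identifiable whenever its orbit stays away from $0$ and $1$.

### A. Period-doubling points

At every period doubling the multiplier crosses $-1$ transversally [13], and $\mathcal Sf_r=-\frac32(x-\frac12)^{-2}<0$. This gives (H1). The cycle attracts almost every initial state [14], and only countably many states land on it. Hence (H2) holds for almost every $x_0$. Finally, $H\ge1$ and $\partial_rP_{j+1}=f_r'(P_j)\partial_rP_j+P_j(1-P_j)$, which gives (H3).

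Theorem 1 therefore applies at every period doubling of the logistic map, in every periodic window. By the chain rule for $\mathcal S$, formula (2) becomes
$$\sigma_c^2=\frac{\sum_{j<p}m_j^2}{\sum_{j<p}m_j^2\,(P_j-\frac12)^{-2}},\qquad m_j=(f_r^j)'(P_0).$$
At $r=3$ we have $P_0=2/3$, so $\sigma_c=1/6$. At $r=1+\sqrt6$ the slopes along the cycle are $-1\pm\sqrt2$, so $\sigma_c=1/(2\sqrt5\,r)\approx0.065$. Both values lie in the range $0.01\le\sigma_r\le0.5$ explored in [1].

### B. The onset of chaos

The substitution $x=\frac12+\frac{r-2}4z$ turns $f_r$ into $F_{0,r}(z)=1-\frac{r(r-2)}4z^2$. The doubling operator on even unimodal maps of $[-1,1]$ with $F(0)=1$ is
$$\mathcal RF(z)=F(F(a_Fz))/a_F,\qquad a_F=F(1).$$
Write $F_{k,r}=\mathcal R^kF_{0,r}$. Let $r_\infty=3.5699\ldots$ be the Feigenbaum parameter, abbreviated to $\infty$ in subscripts, and put $\Delta=r-r_\infty$.

We use the following known results [15–19]. The operator $\mathcal R$ has an analytic fixed point $g$, concave on $[-1,1]$, with $g(1)=a=-1/\alpha$ and $g'(1)=-\alpha$. Here $\alpha=2.5029\ldots$. In a Banach space of analytic maps, $g$ is hyperbolic, with one unstable direction and eigenvalue $\delta=4.6692\ldots$. The quadratic family crosses its stable manifold transversally at $r_\infty$.

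These results give $\tau_0>0$, $\omega\in(1/\delta,1)$ and an analytic function $v\not\equiv0$ with the following property. Whenever $\delta^k|\Delta|\le\tau_0$, the map $F_{k,r}$ is defined, and in the $C^3[-1,1]$ norm
$$\|F_{k,\infty}-g\|\le C\omega^k,\qquad\|F_{k,r}-F_{k,\infty}-\delta^k\Delta\,v\|\le C\delta^k|\Delta|\,(\omega^k+\delta^k|\Delta|).\tag{7}$$
Indeed, $\delta^{-k}\partial_rF_{k,r}$ at $r_\infty$ converges exponentially to an unstable eigenvector $v$, which is nonzero by transversality. The quadratic errors add up to $O(\sum_{j\le k}\delta^{k-j}(\delta^j\Delta)^2)=O((\delta^k\Delta)^2)$.

Following [11, 12], let $\psi_0^F(z)=a_Fz$, and let $\psi_1^F(z)$ be the positive solution $\zeta$ of $F(\zeta)=a_Fz$. For a word $w\in\{0,1\}^k$ put
$$\lambda_w=|(\psi^g_{w_1}\circ\dots\circ\psi^g_{w_k})'(0)|.$$
Define
$$\Lambda=\lim_{k\to\infty}\Big(\sum_{|w|=k}\lambda_w^2\Big)^{1/k},\qquad\kappa=\frac{\log\delta}{\log(2/\Lambda)}.\tag{8}$$

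**Theorem 2.** *The limit in (8) exists, and $0.64<\kappa<0.73$. Let $x_0=\frac12$, and let the noise levels, which may vary with $t$, satisfy $t^{-1/2}\le\sigma\le\sigma_r\le C$.*

*(a) At $r_*=r_\infty$ the posterior has width $(\sigma_r^2/t)^\kappa$.*

*(b) The same holds for any sequence of injected parameters within $O((\sigma^2/t)^\kappa)$ of $r_\infty$, whether periodic or chaotic.*

*(c) There is $r_t$ with $r_t-r_\infty\asymp(\sigma^2/t)^\kappa$ such that every estimator errs by at least $(r_t-r_\infty)/2$, with probability at least $1/4$, under $r_\infty$ or under $r_t$.*

The constant $2/\Lambda$ is the factor by which the mean-square length of the pieces of the attractor falls at each doubling. In studies of power spectra this factor is found numerically to be about $10.48$ [20, 21], which corresponds to $\kappa\approx0.656$. We do not use that value.

**The constant $\Lambda$.** If $\zeta=\psi_1^g(z)$, concavity gives $|g'(\zeta)|\ge1-g(\zeta)\ge1-|a|$. So both $\psi_i^g$ contract $[-1,1]$ by a factor below $2/3$. Bounded distortion gives $\lambda_{ww'}\asymp\lambda_w\lambda_{w'}$. Hence the limit in (8) exists, and $\sum_{|w|=k}\lambda_w^2\asymp\Lambda^k$.

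Both contractions preserve $[a,1]$. Put $b=g(|a|)>|a|$. Then $g(b)=a^2$ and $\psi_1^g([a,1])=[b,1]$. On $[b,1]$, concavity gives
$$1+|a|\le\frac{b-a^2}{b-|a|}\le|g'|\le\alpha.$$
Therefore $\alpha^{-2}+\alpha^{-4}\le\Lambda\le\alpha^{-2}+(1+\alpha)^{-2}$, so $8.29<2/\Lambda<10.81$. This proves the bounds on $\kappa$. We shall use the inequalities
$$8<2/\Lambda<\delta^2,\qquad\delta<\alpha^2.\tag{9}$$

**Orbits near $r_\infty$.** Put
$$\Psi_{w,r}=\psi_{w_1}^{F_{0,r}}\circ\dots\circ\psi_{w_k}^{F_{k-1,r}},\qquad s(w)=\sum_jw_j2^{j-1}.$$
For $m\ge1$ and $i\in\{0,1\}$ we have $F^{2m-i}(a_Fz)=\psi_i^F((\mathcal RF)^m(z))$. By induction,
$$F_{0,r}^{\,2^km-s(w)}\big(\Psi_{0^k,r}(z)\big)=\Psi_{w,r}\big(F_{k,r}^{\,m}(z)\big).\tag{10}$$
At $z=0$ this identity describes the whole observed orbit.

After reducing $\tau_0$, we have for $|w|=k$ and $\delta^k|\Delta|\le\tau_0$
$$|\Psi_{w,r}'(z)|\asymp\lambda_w,\qquad\Big|\log\frac{\Psi'_{w,r}(z)}{\Psi'_{w,\infty}(z')}\Big|\le C\big(\delta^k|\Delta|+|z-z'|\big).\tag{11}$$
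To see this, note that $\psi_i^F$ and $\log|(\psi_i^F)'|$ are Lipschitz in $(F,z)$, and that all but a bounded number of the factors contract uniformly. Take two compositions with the same word, built from maps $F_j$ and $\widetilde F_j$. The distances between their intermediate points add up to at most $C(|z-z'|+\sum_j\|F_j-\widetilde F_j\|)$. Their logarithmic derivatives therefore differ by at most a constant times this amount. Now use (7), first with $\widetilde F_j=g$ and then with $\widetilde F_j=F_{j,\infty}$.

**Lemma 3.** *(a) If $2^k\le t$ and $\delta^k|\Delta|\le\tau_0$, then $|D(r)|^2\le Ct(\Lambda/2)^k$.*

*(b) There are integers $K$ and $l_0$ with the following property. If $l\ge l_0$ and $2^{l+K}\le t$, there is a unit vector $V_l\in\mathbb R^t$ such that*
$$\pm\langle D(r),V_l\rangle\ge c\sqrt{t(\Lambda/2)^l}\qquad\text{whenever}\quad\tau_0\delta^{-l-K-1}<\pm\Delta\le\tau_0\delta^{-l-K}.$$

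In (b), one vector serves a whole shell of parameters, however many different chaotic orbits the shell contains.

*Proof.* (a) Replace the factors of $\Psi_{w,r}$ one at a time. Writing $w|j$ for the first $j$ letters of $w$, we obtain from (7) and (11)
$$|\Psi_{w,r}(z)-\Psi_{w,\infty}(z')|\le C\sum_{j=0}^k\lambda_{w|j}\,\delta^{j-k}\qquad(z,z'\in[-1,1]).$$
Returning to the coordinate $x$ adds a term $O(\delta^{-k})$, of the size of the term $j=0$. By (10) and Minkowski's inequality, each successive block of $2^k$ entries of $D$ has norm at most
$$C\sum_{j=0}^k(2^{k-j}\Lambda^j)^{1/2}\delta^{j-k}\le C\Lambda^{k/2},$$
since $2/\Lambda<\delta^2$. There are at most $2t/2^k$ blocks.

(b) The idea is to find many pairs of times at which the distance between the two states changes with $r$ in a definite direction.

*Choice of the pairs.* Write $z_m(F)=F^m(0)$, and let $\dot z_m$ be its derivative at $g$ in the direction $v$. Then $\dot z_1=0$ and $\dot z_{m+1}=g'(z_m)\dot z_m+v(z_m)$. The analytic function $v$ cannot vanish on the infinite critical orbit of $g$. So there is a least $j\ge2$ with $\dot z_j\ne0$.

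Let $L$ and $K$ be large integers with $2^K\ge j$. Until they are fixed, constants do not depend on them. Put $\tau=\delta^l\Delta$, so that $|\tau|\asymp\delta^{-K}$. For each word $w=w'0^L$ of length $l$ define
$$G_w(r)=\tfrac{r-2}4\big[\Psi_{w,r}(1)-\Psi_{w,r}(z_j(F_{l,r}))\big].$$
By (11), $|G_w|\asymp\lambda_w$.

*Dependence on $r$.* The last $L$ factors of $\Psi_{w,r}$ are linear. Thus $\Psi_{w,r}(z)=\Psi_{w',r}(\pi_rz)$, where $\pi_r=\prod_{i=l-L}^{l-1}F_{i,r}(1)=O(\alpha^{-L})$. It follows that $G_w(r)$ equals $\frac{r-2}4\pi_r(1-z_j(F_{l,r}))$ times the mean of $\Psi'_{w',r}$ between $\pi_rz_j(F_{l,r})$ and $\pi_r$.

Between $r_\infty$ and $r$ these endpoints move by $O(\alpha^{-L}|\tau|)$. By (11), the mean changes by a factor $1+O(\alpha^{-L}|\tau|)$. Applying (7) to the other factors gives
$$\frac{G_w(r)}{G_w(r_\infty)}=1+\tau\big[\gamma_L+O(\alpha^{-L}+\delta^{-K}+\omega^{l-L})\big],\qquad\gamma_L=\frac{v(1)}a\sum_{i=1}^L\delta^{-i}-\frac{\dot z_j}{1-z_j(g)}.\tag{12}$$

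The two terms of $\gamma_L$ cannot cancel. If $v(1)=0$, the first vanishes. Otherwise $j=2$ and $\dot z_2=v(1)$, and the terms have the same sign because $a<0$. Hence $|\gamma_L|\ge|\dot z_j|/2$ for every $L$.

*Persistence in time.* For all $m\ge0$, (10) applied to $F_{l,r}$ gives $|z_{2^Km}(F_{l,r})|\le C\alpha^{-K}$. The critical point is quadratic, so
$$z_{2^Km+i}(F_{l,r})=z_i(F_{l,r})+O(\alpha^{-2K}),\qquad i\in\{1,j\}.$$
With $n_i=2^l(2^Km+i)-s(w)$, equations (10) and (11) then give
$$x_{n_1}(r)-x_{n_j}(r)=G_w(r)\big(1+O(\alpha^{-2K})\big).$$
The same holds at $r_\infty$. The error $\alpha^{-2K}$ is $O(|\tau|(\delta/\alpha^2)^K)$, which by (9) is small compared with $|\tau|$.

*The vector.* Now fix $L$, then $K$, then $l_0$, large enough that (12) yields
$$D_{n_1}(r)-D_{n_j}(r)=\tau\,G_w(r_\infty)(\gamma_L+\vartheta),\qquad|\vartheta|\le|\gamma_L|/2.$$
For all $w=w'0^L$ and $0\le m<\lfloor t/2^{l+K}\rfloor$, give a vector $V$ the entries $G_w(r_\infty)$ at $n_1$ and $-G_w(r_\infty)$ at $n_j$. These indices are distinct and at most $t$. Set the other entries to zero. Then $|V|^2\asymp t(\Lambda/2)^l$, and $\langle D,V\rangle/(\tau\gamma_L)\ge|V|^2/4$. Take $V_l=\operatorname{sign}(\gamma_L)V/|V|$. ∎

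*Proof of Theorem 2.* (a) Put $Q_l=t(\Lambda/2)^l/\sigma_r^2$, and let $k$ be the largest integer with $Q_k\ge1$. Then $\delta^{-k}\asymp(\sigma_r^2/t)^\kappa$. By (9), $2^k\le t^{2/3}$, so Lemma 3 applies at all levels up to $k$ when $t$ is large.

On $|\Delta|\le\tau_0\delta^{-k}$, Lemma 3(a) gives $|D|^2\le C\sigma_r^2$. The average of $\ell$ over this interval is therefore Gaussian with bounded mean and variance. Jensen's inequality gives
$$\int_1^4e^\ell dr\ge\delta^{-k}/O_P(1).\tag{13}$$

For $l_0\le l\le k-M$, let $\phi_l=1$ when $|\langle y-x(r_\infty),V_l\rangle|$ exceeds half the bound in Lemma 3(b). Its error probabilities, at $r_\infty$ and throughout the $l$-th shell, are at most $2\exp(-cQ_l\sigma_r^2/\sigma^2)$. Under $r_\infty$, the probability that some $\phi_l$ equals one is thus at most $2\sum_{i\ge M}e^{-c8^i}$. By Lemma 1(a),
$$\mathbb E\sum_{l=l_0}^{k-M}(1-\phi_l)\int_{\text{shell }l}e^\ell dr\le C\delta^{-k}\sum_{i\ge M}\delta^ie^{-c8^i}.$$
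Both sums tend to zero as $M\to\infty$. The region $|\Delta|>\tau_0\delta^{-l_0-K}$ is negligible by Lemma 1(b). Together with (13), this proves the upper bound.

For fixed $M$, Lemma 3(a) gives $\mathbb Ee^{2\ell}\le C_M$ on $|\Delta|\le\tau_0\delta^{M-k}$. By Cauchy–Schwarz and (13), every subinterval $J$ of this region has posterior mass $O_P(\sqrt{\delta^k|J|})$, uniformly in $J$. This proves the lower bound.

(b) Along such a sequence, Lemma 3(a) shows that $|D|/\sigma$ is bounded. The laws of the data are then contiguous to those at $r_\infty$, and convergence in probability carries over.

(c) Take the least $k$ for which Lemma 3(a) guarantees $|D|\le\sigma$, and put $r_t=r_\infty+\tau_0\delta^{-k}$. The two Gaussian laws have total variation distance below $1/2$. Le Cam's two-point inequality gives the claim. ∎

### C. The thresholds along the cascade

The constant $\Lambda$ also governs the thresholds of Theorem 1.

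**Corollary.** *If $r_k$ is the parameter of the main cascade at which the $2^k$-cycle doubles, then $\sigma_c(r_k)\asymp\Lambda^{k/2}$.*

*Proof.* Feigenbaum's law [17] gives $|r_k-r_\infty|=O(\delta^{-k})$. Fix $K'$ so that $l=k-K'$ satisfies $\delta^l|r_k-r_\infty|\le\tau_0$. The doubling cycle attracts the critical orbit [14]. It therefore corresponds to a cycle of $F_{l,r_k}$ of period $2^{K'}$ and multiplier $-1$.

Evaluate (2) in the coordinate of $F_{l,r_k}$. The slopes along this cycle are bounded and have product $-1$, so they are also bounded away from zero. By (10) and (11), $H^2\asymp\sum_{|w|=l}\lambda_w^2\asymp\Lambda^k$.

The Schwarzian is bounded in modulus by (7). Expanded by the chain rule for the underlying quadratic map, it is a sum of negative terms. The first term is $-\frac32z^{-2}$ with $|z|\le1$, so the modulus is at least $3/2$. ∎

## IV. The N-W model of insect population growth

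The model of [1] follows the adult number $N_n$ and weight $W_n$. We estimate the parameter $d$, with a uniform prior on $[0,0.018]$. The other parameters are as in [1]; in particular $C=0.8$, $c=0.002$, $b=0.001$ and $f_{\max}=80.429$. In the notation of that paper, put
$$\zeta_n=\frac{c f_{\max}N_n}{2(1+dN_n)}\Big(\frac{W_n}A\Big)^{b/a},\qquad G=\frac{Cf_{\max}}2=32.17\ldots$$
The model equations read $N_{n+1}=400\,\zeta_ne^{-\zeta_n}$ and $W_{n+1}=Ae^{-a\zeta_n/c}$. They reduce exactly to the scalar map
$$\zeta_{n+1}=\frac{G\zeta_ne^{-\zeta_n/2}}{e^{\zeta_n}+400d\,\zeta_n},\qquad h(\zeta)=400\,\zeta e^{-\zeta}.$$
We check the hypotheses of Theorem 1 at its first doubling.

*Location and transversality.* The positive fixed point solves $Ge^{-\zeta/2}=e^\zeta+400d\zeta$. Throughout the prior range it exceeds $1$ and has negative $d$-derivative. With $z=\zeta-1$ and $s=e^{3\zeta/2}/G$, its multiplier is $-\zeta/2-sz$, which has negative $\zeta$-derivative. The multiplier equals $-1$ exactly when $z=1/(1+2s)$. This happens at $\zeta_*\approx1.595$, where $s\approx0.340$ and $d_*\approx0.0150$. Since $\zeta_*>1$, we have $h'(\zeta_*)\ne0$, and (H3) holds.

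*The Schwarzian.* Put $w=s(1-s)$. In the coordinate $\log\zeta$, the second and third derivatives of the map at $\zeta_*$ are $-L_2$ and $-L_3$, where
$$L_2=1+s+wz^2,\qquad L_3=1+s+3wz(1+z)+w(1-2s)z^3.$$
Since $0<z<1$ and $w\le\min(s,\frac14)$, we have $L_3\le1+4s+4wz^2$. Hence
$$3L_2^2-2L_3\ge1-2s+3s^2-2wz^2\ge\tfrac16.$$
The Schwarzian $L_3-\frac32L_2^2$ is therefore negative, and (H1) holds.

*Identifiability.* If it failed, compactness would give some $d\ne d_*$ with an orbit confined to $h^{-1}(h(\zeta_*))=\{\zeta_-,\zeta_*\}$, where $\zeta_-<1$. This set would contain a cycle. The point $\zeta_*$ is fixed only at $d_*$, and $\zeta_-$ is never fixed in the prior range. On this set the map is a constant times $e^{-\zeta/2}$, so a 2-cycle would require $\zeta_*/\zeta_-=e^{(\zeta_*-\zeta_-)/2}$. But $h(\zeta_-)=h(\zeta_*)$ gives $\zeta_*/\zeta_-=e^{\zeta_*-\zeta_-}$, a contradiction.

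Theorem 1 thus applies at $d_*$ for every initial population satisfying (H2). Formula (2) gives
$$\sigma_c=\frac{z\,h(\zeta_*)}{\sqrt{L_2^2-\frac23L_3}}\approx93\text{ individuals}.$$

## V. Conclusion and discussion

We have replaced qualitative conclusions drawn from sampling by exact rates at the bifurcations of the period-doubling route. The findings are as follows.

1. At a period doubling, the recovery noise selects the exponent with which the posterior narrows. Within the range of Theorem 1, the injected noise plays no part in that choice. This reverses, at these parameters, the relative importance of the two noises suggested in [1].
2. At the threshold the posterior has no deterministic exponent. Its exponent lies between $1/2$ and $1$ and follows an arcsine law.
3. The thresholds decay geometrically along the cascade. For fixed $\sigma_r\ge\sigma$, all but finitely many doublings of the main cascade are in the $t^{-1/2}$ phase.
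4. At the onset of chaos the posterior narrows strictly faster than $t^{-1/2}$, with an optimal exponent that depends only on the renormalization fixed point. Within the critical window, periodic and chaotic data give the same order of precision.

The results have limits. They are asymptotic in $t$, and they concern the exact posterior, not a finite Metropolis–Hastings run. Theorem 2 requires $x_0=\frac12$ and $\sigma_r\ge\sigma$, and it says nothing about a fixed chaotic parameter such as $r=3.7$. Two natural next steps are to treat a general or unknown initial state at $r_\infty$, and to decide whether underestimating the noise there destroys consistency.

## Data, code and materials

No data, code or simulations were used. Decimal values are quoted from the references or evaluated from the displayed formulas.
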